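\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\dd}{{\textup d}}
\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Stabilisation of a viscous conservation law:\\
a short proof by a weighted $L^1$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Djurdjevac and Shirikyan on the exponential stabilisation of a viscous scalar conservation law by a localised one-dimensional control. An integration by parts shows that the Dirichlet problem is a strict contraction in the $L^1$ norm with the weight $2-e^{-\lambda x_1}$, and the contraction survives all sufficiently small controls. The theorem follows in its full form, with no use of Harnack's inequality, Green's function, or estimates for the flux through the boundary.
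\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The subject of this note is a stabilisation theorem for viscous conservation laws due to Djurdjevac and Shirikyan~\cite{DS22}. We prove it in every space dimension, but the statement and the idea are most easily seen on an interval $I=[0,L]$. Consider the controlled Burgers equation
\begin{gather}
\p_tu+\p_xA(u)-\nu\p_x^2u=h(t,x)+\xi(t)\varphi(x),\quad x\in I,\label{burgers}\\
u(t,0)=u(t,L)=0,\quad u(0,x)=u_0(x).\label{burgers-data}
\end{gather}
The viscosity $\nu>0$, the flux $A\in C^2(\R)$, a bounded and uniformly H\"older continuous force~$h$, and a non-zero function $\varphi\ge0$ in $C_0^\infty(0,L)$ are given, while~$\xi$ is at our disposal. Solutions are classical, and initial states are regular and compatible with the boundary condition; see Section~\ref{ss-existence}. The task is to steer~$u$ towards a prescribed solution~$\hat u$ of the problem with $\xi\equiv0$.

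\begin{mtheorem}
Assume that $A'(u)u\ge c\,u^2-C_0$ for some $c,C_0>0$ and all $u\in\R$. Then, for every~$\hat u$ and~$u_0$, there is a piecewise constant function~$\xi$ such that the solution of~\eqref{burgers}, \eqref{burgers-data} obeys the estimate
$$
\|u(t)-\hat u(t)\|_{C^2}\le Ce^{-\alpha t},\quad t\ge0,
$$
with some positive numbers~$C$ and~$\alpha$.
\end{mtheorem}

The full result, Theorem~2.1 in~\cite{DS22}, is multidimensional. It gives a H\"older estimate for $t\ge1$ with constants independent of~$\hat u$ and~$u_0$, and it prescribes the form of the control: one pulse of fixed height per unit of time. All of this is contained in Theorem~\ref{t-control} below.

Here is the idea. After a fixed time, all solutions are bounded by the same constant, so that $w=u-\hat u$ solves a linear equation $\p_tw-\nu\p_x^2w+\p_x(aw)=\xi\varphi$ with a uniformly bounded drift~$a$. For large~$\lambda$, the weight $p=2-e^{-\lambda x}$ is so concave that $\nu p''+ap'\le-\mu p$ with some $\mu>0$, whatever the drift may be. Testing the equation against $p\sgn w$ gives
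\begin{equation}\label{idea}
\frac{\dd}{\dd t}\int_Ip\,|w|\,\dd x\le-\mu\int_Ip\,|w|\,\dd x+2|\xi|\,\|\varphi\|_{L^1}.
\end{equation}
As $1\le p\le2$, the $L^1$ norm of~$w$ decays exponentially. The pulses do not have to be aimed: they need only be short.

Let us describe the earlier work. Global exponential stabilisation of Burgers' equation by a localised control was obtained by Shirikyan~\cite{Shi17}. The proof in~\cite{DS22} develops his method. Harnack's inequality and bounds for Green's function and its gradient yield a dichotomy: either~$w$ contracts in~$L^1$, or it is bounded away from zero on the support of~$\varphi$. In the second case a pulse of the opposite sign is applied and analysed by comparison with an ODE. It is known, however, that convergence takes place without any control. This was shown by Hill and S\"uli~\cite{HS95} for time-independent forces, by Kalita and Zgliczy\'nski~\cite{KZ20} for the non-autonomous Burgers equation, and by Djurdjevac and Rosati~\cite{DR22} for multidimensional equations with time-dependent, possibly random, forces. Indeed, a footnote in~\cite{DS23} reports that~\cite{DS22} was withdrawn from publication as being essentially covered by~\cite{HS95,DR22}. The closest work to ours is~\cite{DR22}, which also settles the second open problem of~\cite{DS22}. There the contraction constant in the unweighted $L^1$ norm is bounded through a quantitative estimate of the mass dissipated at the boundary, and the main theorem gives an asymptotic $L^1$ rate for two solutions driven by the same force. With the weight~$p$, that estimate becomes unnecessary. Its place is taken by a one-line pointwise inequality, and the same computation accounts for the control.

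The ingredients of our proof are not new; the contribution is the observation that they suffice. The calculation behind~\eqref{idea} goes back to Kruzhkov~\cite{Kru70} and Kato~\cite{Kat72}. Weighted $L^1$ contraction in bounded domains was used by Dareiotis--Gess--Tsatsoulis~\cite{DGT19} for stochastic porous media equations, and by Donadello--Perrollaz~\cite{DP19} and Dong--Zhang--Zhang~\cite{DZZ20} for inviscid conservation laws. Popat and Wu~\cite{PW25} use an exponential weight of the same kind as ours for the Dean--Kawasaki equation, and~$p$ itself is the textbook barrier of~\cite[Theorem~3.7]{GT01}. The barrier in our $L^\infty$ bound is the one used in~\cite{DS22,DR22}, following Coron~\cite{Cor07}; we apply it at a single point of maximum, which spares us a comparison principle. Subtracting the primitive of the control and concluding by interpolation are devices taken from~\cite{DS22}. No result of these papers is assumed. We rely only on classical well-posedness and on three standard facts stated in the appendix.

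Section~\ref{s-prelim} defines the solutions and bounds them independently of the initial state. Section~\ref{s-main} contains the statement of the theorem, the weighted estimate, and the proof.

\subsubsection*{Notation}
Throughout, $D\subset\R^d$ is a bounded connected open set with $C^3$ boundary and volume~$|D|$. After a translation, $D\subset(0,L)^d$ for some $L>0$. We fix $\gamma\in(0,1)$ and write $C^{2+\gamma}(D)$ for the usual H\"older space. On a cylinder $Q=J\times D$, the space $C^{\frac\gamma2,\gamma}(Q)$ is defined by the norm
$$
\tn{f}_{\gamma,Q}=\sup_Q|f|+\sup_{(t,x)\ne(s,y)}\frac{|f(t,x)-f(s,y)|}{|t-s|^{\gamma/2}+|x-y|^\gamma}.
$$
A function~$f$ is in $C^{1,2}(\overline Q)$ if $f$, $\p_tf$, $\nabla f$, $\nabla^2f$ are continuous on~$\overline Q$, and in $\XX^\gamma(Q)$ if they belong to $C^{\frac\gamma2,\gamma}(Q)$. We omit~$Q$ when $J=\R_+$.

\section{Preliminaries on the controlled equation}
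\label{s-prelim}

\subsection{Solutions with piecewise constant controls}
\label{ss-existence}
We study the problem
\begin{gather}
\p_tu+\diver A(u)-\nu\Delta u=h(t,x)+\xi(t)\varphi(x),\quad u\bigr|_{\p D}=0,\label{PDE}\\
u(0,x)=u_0(x),\label{IC}
\end{gather}
under the hypotheses of~\cite{DS22}. Namely, $\nu>0$, $h\in C^{\frac\gamma2,\gamma}$, the function $\varphi\in C_0^\infty(D)$ is non-negative and non-zero (its support may be arbitrarily small), and $A\in C^2(\R,\R^d)$ satisfies, for some $c,C_0>0$, the sign condition
\begin{equation}\label{sign}
\sgn(u)\sum_{j=1}^dA_j'(u)\ge c|u|-C_0,\quad u\in\R.
\end{equation}
We fix an arbitrary $K>0$. A {\it control\/} is a piecewise constant function $\xi:\R_+\to[-K,K]$ with finitely many jumps on each bounded interval. A state $u_0\in C^{2+\gamma}(D)$ is {\it compatible\/} if
\begin{equation}\label{compatibility}
u_0=0,\quad \diver A(u_0)-\nu\Delta u_0=h(0)\quad\mbox{on $\p D$}.
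\end{equation}

For constant~$\xi$ and compatible~$u_0$, problem~\eqref{PDE}, \eqref{IC} is uniquely solvable in $\XX^\gamma((0,T)\times D)$ for every $T>0$; this is a case of Theorem~6.1 in~\cite[Chapter~V]{LSU68}. Since $\p_tu$ and~$\varphi$ vanish on~$\p D$, relations~\eqref{compatibility} hold at any later time~$s$ with~$u(s)$ and~$h(s)$ in place of~$u_0$ and~$h(0)$. We can thus restart at each jump of a control, and the resulting function is what we call the {\it solution\/}. Note that $u$, $\nabla u$, $\nabla^2u$ are continuous on $\R_+\times\overline D$; only~$\p_tu$ may jump.

\subsection{Bounds independent of the initial state}
A number is said to be {\it universal\/} if it depends only on $D$, $\nu$, $A$, $\gamma$, $\tn{h}_\gamma$, $\varphi$, and~$K$.

\begin{proposition}\label{p-bounds}
There are universal numbers~$M$ and~$R$ such that, for any control and any compatible initial state, the solution of~\eqref{PDE}, \eqref{IC} satisfies
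\begin{equation}\label{bounds}
\|u(t)\|_{L^\infty}\le M\quad\mbox{for $t\ge\frac12$},\qquad
\|u(t)\|_{C^{2+\gamma}}\le R\quad\mbox{for $t\ge1$}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step~1: The $L^\infty$ bound}. The affine functions $\ell^+=1+\sum_jx_j$ and $\ell^-=1+\sum_j(L-x_j)$ lie between~$1$ and $1+dL$ on~$\overline D$. Fix a sign, put $\ell=\ell^\pm$, and let~$m$ be the maximum of $\pm tu/\ell$ over $[0,1]\times\overline D$. If $m>0$, it is attained at a point with $t>0$ and $x\in D$. The function $\pm u-m\ell/t$ is non-positive and vanishes at that point, so that we have there
$$
\pm u=\frac{m\ell}{t},\quad \p_ju=\frac mt\ \ (1\le j\le d),\quad \pm\Delta u\le0,\quad \pm\p_tu\ge-\frac{m\ell}{t^2},
$$
the time derivative being taken from the left. Set $H=\|h\|_{L^\infty}+K\|\varphi\|_{L^\infty}$. Multiplying~\eqref{PDE} by $\pm1=\sgn u$ and using~\eqref{sign}, we find
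$$
H\ge-\frac{m\ell}{t^2}+\frac mt\Bigl(\frac{c\,m\ell}{t}-C_0\Bigr).
$$
As $t\le1\le\ell$, multiplication by $t^2/\ell$ gives $cm^2\le(1+C_0)m+H$. Hence $m\le m_0:=(1+C_0)/c+\sqrt{H/c}$ for both signs, and $\|u(\frac12)\|_{L^\infty}\le M:=2(1+dL)m_0$. A shift of the time origin proves the first inequality in~\eqref{bounds}.

\smallskip
{\it Step~2: The H\"older bound}. Let $T\ge1$. For $t\in[T-\frac12,T]$, put
$$
\zeta(t)=\int_T^t\xi(s)\,\dd s,\quad g=u-\zeta\varphi,\quad b=A'(u).
$$
The derivative $\p_tg=h+\nu\Delta u-\langle b,\nabla u\rangle$ has no jumps, so~$g$ is of class~$C^{1,2}$ on the closed cylinder, and
$$
\p_tg-\nu\Delta g+\langle b,\nabla g\rangle=f:=h+\zeta\bigl(\nu\Delta\varphi-\langle b,\nabla\varphi\rangle\bigr),\quad g\bigr|_{\p D}=0.
$$
By Step~1, the functions $g$, $b$, $f$ have universal $L^\infty$ bounds. The linear estimate~\eqref{holder} therefore gives a universal bound for~$g$ in $C^{\frac\gamma2,\gamma}((T-\frac14,T)\times D)$. Since~$\zeta$ is $K$-Lipschitz and~$A'$ is Lipschitz on $[-M,M]$, the same is true of~$u$, $b$, and~$f$. Schauder's estimate~\eqref{schauder} on this smaller cylinder now bounds $g(T)=u(T)$ in $C^{2+\gamma}(D)$.
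\end{proof}

\section{Stabilisation by small controls}
\label{s-main}

\subsection{Statement of the theorem and the key estimate}
Let $\hat u\in\XX^\gamma$ be a solution of~\eqref{PDE} with $\xi\equiv0$. Given a solution~$u$ of~\eqref{PDE}, \eqref{IC}, we write
$$
r_k=\|u(k)-\hat u(k)\|_{L^1},\quad k=0,1,2,\dots
$$

\begin{theorem}\label{t-control}
Assume the hypotheses of Section~\ref{ss-existence}. Let $\sigma\in(0,\gamma)$ and $\beta=\frac{\gamma-\sigma}{d+2+\gamma}$. There are universal numbers $\alpha,\delta>0$ and a number $C>0$, universal apart from its dependence on~$\sigma$, such that the following holds for every~$\hat u$ and every compatible~$u_0$.
\begin{itemize}
\item[\rm(a)] If a control~$\xi$ and the corresponding solution~$u$ satisfy
\begin{equation}\label{small}
\int_{k-1}^k|\xi(t)|\,\dd t\le\delta\,r_{k-1}\quad\mbox{for all $k\ge1$},
\end{equation}
then
\begin{equation}\label{expo}
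\|u(t)-\hat u(t)\|_{C^{2+\sigma}}\le Ce^{-\alpha t}\min\bigl\{\|u_0-\hat u(0)\|_{L^1}^\beta,1\bigr\},\quad t\ge1.
\end{equation}
\item[\rm(b)] If $u_0\ne\hat u(0)$, then there is $\varkappa>0$ and a control satisfying~\eqref{small} of the form
\begin{equation}\label{pulses}
\xi=\sum_{k\ge1}\xi_k{\mathbf1}_{[k-\frac12,\,k-\frac12+\tau_k)},\qquad
|\xi_k|=K,\quad\tau_k=\varkappa\,r_{k-1}\in\bigl(0,\tfrac14\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{r-comparison}
Assertions (a) and~(b) together give Theorem~2.1 of~\cite{DS22}, with the exponent~$\beta$ found there and with any prescribed height~$K$. Two points are implicit in that statement. First, if $u_0=\hat u(0)$, the relation $\tau_k=\varkappa r_{k-1}$ forces $\tau_k=0$; then $\xi\equiv0$ and $u=\hat u$. Second, the inequality $\varkappa r_0<\frac14$ forces~$\varkappa$ to depend on~$r_0$ when~$r_0$ is large. Our value~\eqref{kappa} has no other dependence on~$u_0$ and~$\hat u$. If the control is switched off on $[0,1)$, as it is in the proof in~\cite{DS22}, then~$r_0$ can be deleted from~\eqref{kappa}, and~$\varkappa$ is universal.
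\end{remark}

The Main Theorem is the case $d=1$. Indeed, its hypothesis gives~\eqref{sign} for $|u|\ge1$, hence for all~$u$ with a larger~$C_0$, and on the time interval $[0,1]$ both solutions are bounded in~$C^2$. Note also that the right-hand side of~\eqref{expo} is at most~$Ce^{-\alpha t}$, so that approximate controllability to trajectories holds in a time independent of the data.

To prove Theorem~\ref{t-control}, we use the linear problem
\begin{equation}\label{linear}
\p_tw-\nu\Delta w+\diver(aw)=f,\quad w\bigr|_{\p D}=0,
\end{equation}
which is satisfied by $w=u-\hat u$ with
\begin{equation}\label{drift}
a=\int_0^1A'(\hat u+\theta w)\,\dd\theta,\quad f=\xi\varphi.
\end{equation}
The decay comes from the following estimate.

\begin{proposition}\label{p-weighted}
Let $Q=(s,t)\times D$, let $a$, $\nabla a$, $f$ be continuous on~$\overline Q$, and let $w\in C^{1,2}(\overline Q)$ solve~\eqref{linear}. Suppose that a non-negative function $p\in C^2(\overline D)$ and a number $\mu\ge0$ satisfy
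\begin{equation}\label{weight}
\nu\Delta p+\langle a,\nabla p\rangle\le-\mu p\quad\mbox{in $Q$}.
\end{equation}
Then
\begin{equation}\label{weighted}
\|p\,w(t)\|_{L^1}\le e^{-\mu(t-s)}\|p\,w(s)\|_{L^1}+\int_s^t\|pf(\theta)\|_{L^1}\dd\theta.
\end{equation}
\end{proposition}

If~\eqref{weighted} holds on two adjacent time intervals, it holds on their union. It therefore applies to $w=u-\hat u$ regardless of the jumps of~$\xi$.

\subsection{Proof of Proposition~\ref{p-weighted}}
For $\e>0$, the function $\Phi(y)=\sqrt{y^2+\e^2}-\e$ is non-negative and convex, and
$$
\Phi(0)=\Phi'(0)=0,\quad|\Phi'|\le1,\quad
\Phi(y)-y\Phi'(y)=\frac{\e^2}{\sqrt{y^2+\e^2}}-\e\in[-\e,0].
$$
By~\eqref{linear} and the chain rule, $v=\Phi(w)$ satisfies
\begin{align*}
\p_tv-\nu\Delta v+\diver(av)
&=\Phi'(w)f-\nu\Phi''(w)|\nabla w|^2+\bigl(\Phi(w)-w\Phi'(w)\bigr)\diver a\\
&\le|f|+\e\,|\diver a|.
\end{align*}
Multiply by~$p$ and integrate by parts. Both~$v$ and~$\nabla v$ vanish on~$\p D$, so no boundary terms appear, and
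$$
\frac{\dd}{\dd t}\int_Dp\,v\,\dd x\le\int_D\bigl(\nu\Delta p+\langle a,\nabla p\rangle\bigr)v\,\dd x+\int_Dp\,\bigl(|f|+\e\,|\diver a|\bigr)\dd x.
$$
By~\eqref{weight}, the first term on the right is at most $-\mu\int_Dp\,v\,\dd x$. Integrating this differential inequality and letting $\e\to0^+$, so that $v\to|w|$ uniformly, we obtain~\eqref{weighted}.\qed

\subsection{Proof of Theorem~\ref{t-control}}
{\it Step~1: The weight}. Proposition~\ref{p-bounds} applies to both~$u$ and~$\hat u$. Hence
\begin{equation}\label{N}
r_k\le N:=2M|D|\quad\mbox{for $k\ge1$},
\end{equation}
and for $t\ge1$ the first component of the drift~\eqref{drift} satisfies $|a_1|\le\rho:=\max_{[-M,M]}|A_1'|$. Define
$$
\lambda=\frac{\rho+1}{\nu},\qquad p(x)=2-e^{-\lambda x_1},\qquad\mu=\frac\lambda2\,e^{-\lambda L}.
$$
Then $1\le p\le2$ in~$D$, and~\eqref{weight} holds for $t\ge1$, because
$$
\nu\Delta p+\langle a,\nabla p\rangle=-\lambda(\nu\lambda-a_1)e^{-\lambda x_1}\le-\lambda e^{-\lambda L}\le-\mu p.
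$$

\smallskip
{\it Step~2: Proof of\/}~(a). Define~$\delta$ by $2\delta\|\varphi\|_{L^1}=e^{-\mu/2}-e^{-\mu}$, and let $E(t)=\|p\,w(t)\|_{L^1}$, so that $r_k\le E(k)\le2r_k$. For $k\ge1$ and $t\in[k,k+1]$, inequalities~\eqref{weighted} and~\eqref{small} give
$$
E(t)\le\bigl(e^{-\mu(t-k)}+e^{-\mu/2}-e^{-\mu}\bigr)E(k).
$$
Thus $E(k+1)\le e^{-\mu/2}E(k)$ and $E(t)\le2E(k)$, whence
$$
\|w(t)\|_{L^1}\le4e^{-\mu(t-2)/2}\,r_1,\quad t\ge1.
$$
On $[0,1]$ we use~\eqref{weighted} with weight~$1$ and rate~$0$, for which~\eqref{weight} holds with any drift. This gives $r_1\le(1+\delta\|\varphi\|_{L^1})r_0\le2r_0$. Combining these bounds with~\eqref{N}, \eqref{bounds}, and the interpolation inequality~\eqref{interpolation}, we get
$$
\|w(t)\|_{C^{2+\sigma}}\le C_3(2R)^{1-\beta}\bigl(4e^{-\mu(t-2)/2}\min\{2r_0,N\}\bigr)^\beta,\quad t\ge1.
$$
This is~\eqref{expo} with $\alpha=\beta\mu/2$.

\smallskip
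{\it Step~3: Proof of\/}~(b). Let
\begin{equation}\label{kappa}
\varkappa=\min\Bigl\{\frac\delta K,\ \frac1{5\max\{r_0,N\}}\Bigr\},
\end{equation}
and define~$\xi$ successively on the intervals $[k-1,k)$ by~\eqref{pulses}. Whatever the signs of~$\xi_k$, we have $\tau_k\le\frac15$ by~\eqref{N}, and $K\tau_k\le\delta r_{k-1}$, which is~\eqref{small}.

It remains to choose the signs so that no~$\tau_k$ vanishes. We know that $r_0>0$. Suppose that $r_{k-1}>0$, and let~$u^\pm$ be the solutions on $[k-1,k]$ corresponding to $\xi_k=\pm K$. The function $z=u^+-u^-$ vanishes at $t=k-\frac12$ and solves a problem of the form~\eqref{linear}, with $f=2K\varphi\ge0$ during the pulse and $f=0$ afterwards. It is not identically zero during the pulse, as $\varphi\not\equiv0$. The maximum principle (Proposition~\ref{p-maximum}), applied on these two time intervals in turn, gives $z(k)>0$ in~$D$. So at least one of the states~$u^\pm(k)$ differs from~$\hat u(k)$, and with that sign $r_k>0$.\qed

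\section{Appendix}
We state the classical results used above. Here $Q=(0,T)\times D$ and $Q'=(T/2,T)\times D$.

\subsection{Estimates for linear parabolic equations}
\begin{proposition}
Let $g\in C^{1,2}(\overline Q)$ vanish for $x\in\p D$ and satisfy the equation $\p_tg-\nu\Delta g+\langle b,\nabla g\rangle=f$, where~$b$ and~$f$ are continuous on~$\overline Q$. Then
\begin{equation}\label{holder}
\tn{g}_{\gamma,Q'}\le C_1\bigl(\|g\|_{L^\infty(Q)}+\|f\|_{L^\infty(Q)}\bigr).
\end{equation}
If, moreover, $b$ and~$f$ belong to $C^{\frac\gamma2,\gamma}(Q)$, then
\begin{equation}\label{schauder}
\|g(T)\|_{C^{2+\gamma}}\le C_2\bigl(\tn{g}_{\gamma,Q}+\tn{f}_{\gamma,Q}\bigr).
\end{equation}
The numbers~$C_1$ and~$C_2$ depend only on $D$, $T$, $\nu$, $\gamma$ and on upper bounds for $\|b\|_{L^\infty(Q)}$ and $\tn{b}_{\gamma,Q}$, respectively.
\end{proposition}

These are the global estimates of~\cite{LSU68} applied to~$\chi g$, where $\chi(t)$ is smooth, vanishes near zero, and equals~$1$ for $t\ge T/2$. That function has zero initial and boundary values and solves the same equation with right-hand side $\chi f+\chi'g$. For~\eqref{holder}, use the $L^q$ estimate (Chapter~IV, Theorem~9.1) with $q>d+2$ and the parabolic Sobolev embedding (Chapter~II, Lemma~3.3). For~\eqref{schauder}, use Schauder's estimate (Chapter~IV, Theorem~5.2).

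\subsection{Interpolation inequality}
\begin{proposition}
Let $0<\sigma<\gamma$ and $\beta=\frac{\gamma-\sigma}{d+2+\gamma}$. There is $C_3=C_3(D,\gamma,\sigma)$ such that
\begin{equation}\label{interpolation}
\|f\|_{C^{2+\sigma}}\le C_3\|f\|_{L^1}^\beta\|f\|_{C^{2+\gamma}}^{1-\beta}\quad\mbox{for $f\in C^{2+\gamma}(D)$}.
\end{equation}
\end{proposition}

This is a Gagliardo--Nirenberg inequality. To check it, extend $f\not\equiv0$ to~$\R^d$ by the usual higher-order reflection, which is bounded in both~$L^1$ and~$C^{2+\gamma}$, and mollify at a scale $\e\le1$. The resulting function~$f_\e$ satisfies
$$
\|f_\e\|_{C^{2+\sigma}}\le C\e^{-d-2-\sigma}\|f\|_{L^1},\qquad
\|f-f_\e\|_{C^{2+\sigma}}\le C\e^{\gamma-\sigma}\|f\|_{C^{2+\gamma}},
$$
and one takes $\e^{d+2+\gamma}=\|f\|_{L^1}/(|D|\,\|f\|_{C^{2+\gamma}})$.

\subsection{Strong maximum principle}
The last result serves only to ensure that $\tau_k\ne0$ and plays no part in the proof of~\eqref{expo}. See~\cite[Chapter~3, Section~3]{PW67}; the sign of~$b_0$ is immaterial, since~$z$ can be multiplied by an exponential function of time.

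\begin{proposition}\label{p-maximum}
Let $z\in C^{1,2}(\overline Q)$ satisfy $\p_tz-\nu\Delta z+\langle b,\nabla z\rangle+b_0z\ge0$ with bounded~$b$ and~$b_0$. If $z(0)\ge0$ and $z=0$ for $x\in\p D$, then either $z\equiv0$ in~$Q$, or $z(T,x)>0$ for all $x\in D$.
\end{proposition}

\end{document}
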